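\documentclass[10pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nhs}[1]{\langle |#1|^2\rangle^{1/2}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{hs}}}
\newcommand{\va}{{\bm a}}
\newcommand{\vb}{{\bm b}}
\newcommand{\vc}{{\bm c}}
\newcommand{\vr}{{\bm r}}
\newcommand{\vu}{{\bm u}}
\newcommand{\vx}{{\bm x}}
\newcommand{\vy}{{\bm y}}
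\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A local law in product form for Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
\keywords{Local law, thermalisation, Heisenberg time, quantum unique ergodicity}

\begin{document}

\begin{abstract}
We prove that the trace of an alternating product of centred functions of an $N\times N$ Wigner matrix and traceless deterministic matrices is bounded, up to a factor $N^\xi$, by the product of $L^2$-type norms of the factors. The observables may have any rank and the functions may oscillate on the scale $1/N$. For resolvents this sharpens the rank-uniform local law of Cipolloni, Erd\H{o}s and Schr\"oder and its later refinement at the edge: each resolvent contributes its own small factor and all non-real spectral parameters are allowed. For the GUE the bound is attained for every choice of observables. For the unitary evolution we obtain freeness with error $N^{-1+\xi}$ up to the Heisenberg time $t=N$. For real matrices with identically distributed entries we show that regularity of the functions is unnecessary in the presence of a Gaussian component, but cannot be dropped in general. For these matrices we also prove the central limit theorem in quantum unique ergodicity for all eigenvectors, under a necessary and sufficient condition on the observable.
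\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an $N\times N$ Wigner matrix, scaled so that its eigenvalue density tends to $\rsc(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. Local laws compare the resolvent $G(z)=(W-z)^{-1}$ with the Stieltjes transform $m(z)$ of $\rsc$. Write $\eta=|\Im z|$, $\rho=|\Im m(z)|$ and $\br{\cdot}=N^{-1}\Tr$. The averaged and the isotropic law \cite{EYY,EKYY,KY,BEKYY} read
\begin{equation}\label{classical}
|\br{G-m}|\prec\frac1{N\eta},\qquad |\br{\vx,(G-m)\vy}|\prec\psi(z):=\sqrt{\frac{\rho}{N\eta}}+\frac1{N\eta}
\end{equation}
for deterministic unit vectors $\vx,\vy$. Here $\prec$ denotes a bound that holds with very high probability up to a factor $N^\xi$.

Questions about eigenvectors and quantum dynamics lead to longer products, in which resolvents $G_j=G(z_j)$ alternate with traceless deterministic matrices $A_j$. These were first estimated in terms of the operator norms $\|A_j\|$ \cite{ETH,multiG}. The \emph{rank-uniform local law} of Cipolloni, Erd\H{o}s and Schr\"oder \cite[Theorem 2.2]{A2} uses the Hilbert--Schmidt norm instead:
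\begin{equation}\label{old}
\big|\br{G_1A_1\cdots G_kA_k}-m_1\cdots m_k\br{A_1\cdots A_k}\big|\prec N^{k/2-1}\sqrt{\frac{\rho^*}{N\eta_*}}\prod_{j=1}^k\nhs{A_j},
\end{equation}
where $\eta_*=\min_j\eta_j$, $\rho^*=\max_j\rho_j$ and $N\eta_*\rho^*\ge N^\epsilon$. Cipolloni, Erd\H{o}s and Henheik refined \eqref{old} in two complementary directions. In \cite{edge} they gained a factor $\rho_j$ whenever $G_j$ is replaced by $\Im G_j$, which gives the Eigenstate Thermalisation Hypothesis (ETH) at the edge. In \cite{OTOC} they improved the dependence on $N\eta$ by means of higher Schatten norms, without tracking the density. In all three results the spectral resolution enters through a single worst-case parameter. Other functions of $W$ are reached by integrating over the spectral parameters, which loses the cancellation between different energies. For $e^{\ii tW}$ the resulting errors grow as a power of $t$ \cite{therm,multiG,OTOC}.

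Invariant ensembles suggest what the best possible statement is. If the eigenvectors are Haar distributed, then the variance formula of second order freeness \cite{MSS} indicates that, for $F_j=f_j(W)$ and $\mathring F_j=F_j-\br{F_j}$,
\begin{equation}\label{haar}
|\br{\mathring F_1A_1\cdots\mathring F_kA_k}|\prec\frac1N\prod_{j=1}^k\nhs{\mathring F_j}\nhs{A_j}.
\end{equation}
No spectral scale appears here, and the bound is uniform in the ranks of the $F_j$ as well as the $A_j$. We show that nothing smaller is possible for the GUE, whatever the $f_j$ and $A_j$ are (Proposition~\ref{prop:lower}).

Our main result, Theorem~\ref{thm:main}, is that \eqref{haar} holds for every Wigner matrix, with $\nhs{\mathring F_j}$ replaced by an $L^2(\rsc)$-type norm of $f_j$ that also controls its variation on the scale $1/N$. The entries need not be identically distributed. For resolvents the theorem gives
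\begin{equation}\label{new}
\big|\br{(G_1-m_1)A_1\cdots(G_k-m_k)A_k}\big|\prec N^{k/2-1}\prod_{j=1}^k\psi(z_j)\nhs{A_j}
\end{equation}
for all non-real $z_1,\dots,z_k$. There are $k$ small factors in \eqref{new}, against one in \eqref{old}. Both \eqref{old} and the averaged law of \cite{edge} follow by expanding $G_j=m_j+(G_j-m_j)$. For the unitary evolution the theorem gives errors of order $1/N$, uniformly in $|t|\le N$ (Corollary~\ref{cor:free}). By comparison, the error for the out-of-time-ordered correlator in \cite[Theorem 2.2]{OTOC} contains the term $t^4/N$.

It is then natural to ask whether \eqref{haar} holds as it stands, for arbitrary Borel functions. For real matrices with identically distributed entries, Theorem~\ref{thm:rough} shows that it does if $W$ has a Gaussian component of order one, and that otherwise it may fail by a factor $\sqrt N$.

The main application of \eqref{old} in \cite{A2} is a central limit theorem for the overlap $\br{\vu_i,A\vu_i}$ of a bulk eigenvector $\vu_i$, assuming $\Tr A^2\ge N^{\delta}\|A\|^2$. Outside the bulk, such theorems were proved for projections \cite{BL1} and, at the edge, for observables of almost full rank \cite{BCLX}. In the real case, Theorem~\ref{thm:clt} covers every index $i$ and shows that the limit is Gaussian if and only if $\|A\|^2/\Tr A^2\to0$. We deduce it by a symmetry argument from the universality of finitely many eigenvector projections, due to Bourgade and Yau \cite{BY} and, for all indices, to Benigni and Lopatto \cite{BL2}.

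We end with a description of the method. The only random matrix inputs to Theorem~\ref{thm:main} are eigenvalue rigidity and entrywise delocalisation. A moment of the trace in \eqref{haar} is a sum over matrix indices. Suppose each entry of $\mathring F_j$ is of order $N^{-1/2}$. Then Schwarz inequalities bound this sum, provided that every index belonging to only one observable yields a further factor $N^{-1/2}$. If the law of $W$ is invariant under signed permutations, such terms cancel exactly. This mechanism was used by Anderson and Farrell \cite{AF} to prove asymptotic freeness, and exchangeability was used in \cite{BKY} to obtain isotropic bounds for random regular graphs. A general Wigner matrix has no such symmetry. We restore it by making finitely many rows Gaussian, in an iterated Lindeberg replacement (cf.~\cite{TV}), and we control the corrections by counting parities. The idea that an unpaired index gains $N^{-1/2}$ goes back to \cite{BEKYY}; see also \cite{SX}. The Gaussian rows also give the required bound on the entries of $\mathring F_j$, through the Poincar\'e inequality. This is the step that captures the cancellation between different energies.

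\subsection*{Notations and conventions}
We write $[N]=\{1,\dots,N\}$ and $\widehat i=\min(i,N+1-i)$. For a matrix $B$ we set $\mathring B=B-\br B$, $|B|=(B^*B)^{1/2}$ and $\hs B=N^{1/2}\nhs B$; the operator norm is $\|B\|$. An event has \emph{very high probability} if its probability exceeds $1-N^{-D}$ for every $D$ and all $N\ge N_0(D)$. We write $X\prec Y$ or $X=\cO_\prec(Y)$ if, for every $\xi>0$, we have $|X|\le N^\xi Y$ with very high probability, uniformly in all deterministic parameters that are not declared fixed. The relations $\lesssim$ and $\sim$ hold up to $N$-independent constants, and $N$ is always assumed large.

\section{Main results}

\begin{assumption}\label{ass}
The entries $(w_{ab})_{a\le b}$ of $W=W^*$ are independent and centred. Either they are real with $\E w_{ab}^2=(1+\delta_{ab})/N$, or $W$ is complex with $\E|w_{ab}|^2=1/N$ for all $a,b$ and $\E w_{ab}^2=0$ for $a<b$. Moreover, $\E|\sqrt Nw_{ab}|^p\le C_p$ for all $p$, with fixed constants $C_p$.
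\end{assumption}

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $W$ and $\vu_1,\dots,\vu_N$ its orthonormal eigenvectors. Define $\gamma_i\in[-2,2]$ by $\int_{-2}^{\gamma_i}\rsc=i/N$. We use the following classical facts.\footnote{In the cited papers the variances in each row sum to one. In the real case this amounts to multiplying $W$ by $1+\cO(1/N)$, which affects none of the statements that we quote.}

\begin{theorem}[\cite{EYY,EKYY}]\label{thm:input}
Uniformly in all matrices satisfying Assumption~\ref{ass} and in $i\in[N]$,
\[
\|\vu_i\|_\infty\prec N^{-1/2},\qquad|\lambda_i-\gamma_i|\prec N^{-2/3}\,\widehat i^{-1/3},\qquad \sup_{E}\Big|\#\{j:\lambda_j\le E\}-N\int_{-\infty}^E\rsc\Big|\prec1 .
\]
\end{theorem}

Integration by parts then gives
\begin{equation}\label{linstat}
\Big|\br{f(W)}-\int f\rsc\Big|\prec\frac1N\int_{-3}^3|f'|.
\end{equation}

To measure test functions, divide $[-3,3]$ into the cells $I_1=[-3,\gamma_1]$, $I_N=[\gamma_{N-1},3]$ and $I_i=[\gamma_{i-1},\gamma_i]$ for $1<i<N$. For smooth $f\colon\R\to\CC$ put
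\begin{equation}\label{norm}
\|f\|_{s}:=\Big(\frac1N\sum_{i=1}^N\ \max_{0\le l\le s}\ \max_{x\in I_i}\big|N^{-l}f^{(l)}(x)\big|^2\Big)^{1/2}.
\end{equation}
Thus $\|f\|_0^2$ is an upper Riemann sum for $\int|f|^2\rsc$, and derivatives matter only if $f$ varies on scales below $1/N$. We say that a possibly $N$-dependent function $f$ \emph{has size} $\sigma$ if $\|f\|_s\le K_s\sigma$ for all $s$, with fixed constants $K_s$. For example, $e^{\ii tx}$ has size $1$ whenever $|t|\le N$.

\begin{theorem}[Local law in product form]\label{thm:main}
Let $W$ satisfy Assumption~\ref{ass} and fix $k\ge1$. Let $A_1,\dots,A_k$ be deterministic traceless matrices, and let $F_j=f_j(W)$, where $f_j$ has size $\sigma_j$. Then
\begin{equation}\label{main}
\big|\br{\mathring F_1A_1\cdots\mathring F_kA_k}\big|\prec\frac1N\prod_{j=1}^k\sigma_j\nhs{A_j}.
\end{equation}
The bound remains valid if, for any set of indices $j$, we replace $\mathring F_j$ by the identity and $\sigma_j$ by $\sqrt N$.
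\end{theorem}

For resolvents we keep the definition \eqref{classical} of $\psi(z)$ when $|z|<10$. From now on we set $\psi(z):=N^{-1/2}|z|^{-2}$ when $|z|\ge10$, which is smaller.

\begin{corollary}[Multi-resolvent local law]\label{cor:res}
Let $W$, $k$, $A_j$ be as in Theorem~\ref{thm:main}, let $z_1,\dots,z_k\in\CC\setminus\R$, and put $\psi_j=\psi(z_j)$. Let each pair $(\cG_j,\fm_j)$ be either $(G(z_j),m(z_j))$ or $(\Im G(z_j),\Im m(z_j))$. Then
\begin{align}
\Big|\Big\langle\prod_{j=1}^k(\cG_j-\fm_j)A_j\Big\rangle\Big|&\prec N^{k/2-1}\prod_{j=1}^k\psi_j\nhs{A_j},\label{res1}\\
\Big|\Big\langle\prod_{j=1}^k\cG_jA_j-\prod_{j=1}^k\fm_jA_j\Big\rangle\Big|&\prec N^{k/2-1}\Big[\prod_{j=1}^k(|\fm_j|+\psi_j)-\prod_{j=1}^k|\fm_j|\Big]\prod_{j=1}^k\nhs{A_j}.\label{res2}
\end{align}
\end{corollary}

\begin{remark}[Comparison with earlier bounds]
Since $|m(z)|\lesssim(1+|z|)^{-1}$, the bound \eqref{res2} contains both regimes of \cite[Theorem 2.2]{A2}. Since $\psi_j\lesssim\rho_j/\sqrt{N\eta_j\rho_j}$ when $N\eta_j\rho_j\ge1$, it also contains the averaged law of \cite{edge}.

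A finer estimate is obtained by multiplying the observables that become neighbours in the expansion and centring them again. For $k=2$, the bounds \eqref{res1} and \eqref{linstat} give
\begin{multline*}
\big|\br{G_1A_1G_2A_2}-m_1m_2\br{A_1A_2}\big|\prec\psi_1\psi_2\nhs{A_1}\nhs{A_2}\\
+\frac{\psi_1\nhs{A_1A_2}+\psi_2\nhs{A_2A_1}}{\sqrt N}+\frac{|\br{A_1A_2}|}{N\eta_*}.
\end{multline*}
For $A_1=A_2$ and $z_1=z_2$ in the bulk this is the Schatten norm bound of \cite{OTOC}. In general it also accounts for the edge, for unequal $\eta_j$, and for the relative position of the observables. For instance, if $A_jA_{j+1}=0$ for all $j$ modulo $k$, then \eqref{res1} bounds $\br{G_1A_1\cdots G_kA_k}$ itself. In the bulk, with all $\eta_j=\eta$, this improves \eqref{old} by a factor $(N\eta)^{-(k-1)/2}$.
\end{remark}

The next statement shows that the product form is sharp for each individual choice of observables.

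\begin{proposition}[Optimality]\label{prop:lower}
Fix $k$. Let $W$ be a GUE or GOE matrix, let $F_j=f_j(W)$ with Borel functions $f_j$, and let the $A_j$ be traceless. For the GOE assume $A_j=A_j^t$. Then
\[
\Var\big[\br{\mathring F_1A_1\cdots\mathring F_kA_k}\,\big|\,\lambda_1,\dots,\lambda_N\big]\gtrsim\frac1{N^2}\prod_{j=1}^k\br{|\mathring F_j|^2}\br{|A_j|^2}.
\]
The same holds with $F_j$ in place of $\mathring F_j$ on the left hand side.
\end{proposition}

If $|z|<10$ and $N\eta\rho\ge N^\epsilon$, then \eqref{linstat} gives $\br{|\mathring G|^2}=|m|^2\rho/\eta+\cO_\prec(N^{-1}\eta^{-2})\sim N\psi(z)^2$. In this range \eqref{new} is therefore optimal, up to $N^\xi$, for all $z_j$ and $A_j$.

We turn to general observables. Let $\tau$ be the free product trace on formal words in functions of $W$ and deterministic matrices. It is the tracial linear functional that equals $\br{\cdot}$ on each of the two algebras and vanishes on alternating products of traceless letters.

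\begin{corollary}[Freeness up to the Heisenberg time]\label{cor:free}
Let $W$ satisfy Assumption~\ref{ass} and fix $k$. Suppose that $|f_j^{(l)}|\le K_lN^l$ on $[-3,3]$ for all $l\ge0$; for example, $f_j(x)=e^{\ii t_jx}$ with $|t_j|\le N$. Then for all deterministic $B_1,\dots,B_k$,
\[
\br{f_1(W)B_1\cdots f_k(W)B_k}=\tau\big(f_1(W)B_1\cdots f_k(W)B_k\big)+\cO_\prec\Big(\frac1N\prod_{j=1}^k\br{|B_j|^{2k}}^{1/2k}\Big).
\]
\end{corollary}

In particular, if $\|A\|,\|B\|\le1$ and $|t|\le N$, then
\[
\br{e^{\ii tW}Ae^{-\ii tW}B}=\br A\br B+|\br{e^{\ii tW}}|^2\br{\mathring A\mathring B}+\cO_\prec(1/N).
\]
The case $k=4$ gives the out-of-time-ordered correlator with the same precision. The main terms depend on $W$ only through its eigenvalues. By \eqref{linstat} we have $\br{e^{\ii tW}}=\int e^{\ii tx}\rsc(x)\dd x+\cO_\prec(|t|/N)$; we do not improve this estimate on the spectral form factor.

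In the last two theorems $W$ is a \emph{real i.i.d.\ Wigner matrix}. This means that $W$ is real, satisfies Assumption~\ref{ass}, and has one common law for the off-diagonal entries and one for the diagonal entries.

\begin{theorem}[Functions without regularity]\label{thm:rough}
\textup{(i)} Fix $k\ge1$ and $\delta\in(0,1]$. Let $W=\sqrt{1-\delta}\,\widetilde W+\sqrt\delta\,U$, where $\widetilde W$ is a real i.i.d.\ Wigner matrix and $U$ is an independent GOE matrix. Then \eqref{haar} holds uniformly in all Borel functions $f_j$ and all traceless $A_j$.

\textup{(ii)} There are a real i.i.d.\ Wigner ensemble with bounded, $N$-independent laws of $\sqrt Nw_{ab}$, Borel functions $f=f_N$ and traceless $A=A_N$, such that $F=f(W)$ satisfies
\[
\Prob\Big(|\br{\mathring FA}|\ge\frac1{\sqrt{2N}}\nhs{\mathring F}\nhs A>0\Big)\ge\frac1{2N^2}.
\]
In particular, \eqref{haar} fails for this ensemble.
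\end{theorem}

\begin{theorem}[Central limit theorem in quantum unique ergodicity]\label{thm:clt}
Let $W$ be a real i.i.d.\ Wigner matrix and $\bm g$ a standard Gaussian vector in $\R^N$. For each fixed $n$ there is $c>0$ such that, uniformly in $i\in[N]$ and in real symmetric $A$,
\begin{equation}\label{moments}
\big|\E\big(N\br{\vu_i,\mathring A\vu_i}\big)^n-\E\br{\bm g,\mathring A\bm g}^n\big|\lesssim N^{-c}\hs{\mathring A}^n .
\end{equation}
Consequently, for any sequences $i=i_N$ and $A=A_N$ with $\mathring A\neq0$,
\[
\sqrt{\frac N{2\br{\mathring A^2}}}\big[\br{\vu_i,A\vu_i}-\br A\big]\Rightarrow\mathcal N(0,1)\qquad\text{if and only if}\qquad\frac{\|\mathring A\|}{\hs{\mathring A}}\to0 .
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we fix an integer $n\ge2$ and $\epsilon\in(0,1/20)$. Implicit constants may depend on both. The constant $C$ in $N^{C\epsilon}$ depends only on $n$.

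Set $J=\{E:|E|\le2+2N^{-2/3+\epsilon}\}$. A pair $(g,\eta)$ is \emph{admissible} if $\eta\in\R$ with $N^{-1-\epsilon}\le|\eta|\le N^{-1}$, and $g$ is a measurable function supported in $J$ such that $|g|\le d_j$ on $I_j$ for some numbers with $\sum_jd_j^2\le N$. The square root behaviour of $\rsc$ and the Schwarz inequality give
\begin{equation}\label{cells}
|I_j\cap J|\lesssim N^{-2/3+\epsilon}\,\widehat j^{-1/3},\qquad\int|g|\lesssim N^\epsilon .
\end{equation}
A matrix valued function $F$ of $W$ is \emph{elementary} if either $F=N^{-1/2}I$ or
\begin{equation}\label{elem}
F=R-R_{oo}I,\qquad R=\int g(E)G(E+\ii\eta)\dd E,
\end{equation}
for an admissible pair $(g,\eta)$ and a \emph{base index} $o\in[N]$. The adjoint of an elementary function is elementary. Given elementary $F_1,\dots,F_n$ and a permutation $\pi$ of $[n]$, put
\begin{equation}\label{defT}
\cT(\va,\vb)=\prod_{l=1}^n(F_l)_{b_{\pi(l)}a_l},\qquad\va,\vb\in[N]^n .
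\end{equation}
The main result of this section is the following moment bound.

\begin{proposition}\label{prop:moment}
For all traceless deterministic $A_1,\dots,A_n$,
\[
\Big|\sum_{\va,\vb}\E\,\cT(\va,\vb)\prod_{l=1}^n(A_l)_{a_lb_l}\Big|\lesssim N^{C\epsilon}\prod_{l=1}^n\nhs{A_l}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalise $\sigma_j=\nhs{A_j}=1$, so that the identity factors become $N^{-1/2}I$. We must show that the unnormalised trace is $\cO_\prec(1)$. By rigidity we may multiply each $f=f_j$ by a smooth cutoff that is supported in $J$, equals one for $|x|\le2+N^{-2/3+\epsilon}$, and has $l$-th derivative $\cO(N^l)$. This changes only the constants $K_s$.

Let $\chi$ be smooth, supported in $[-1,1]$ and equal to one on $[-1/2,1/2]$. For an integer $s$ put
\[
\tilde f(E+\ii\eta)=\chi(N\eta)\sum_{l<s}\frac{(\ii\eta)^l}{l!}f^{(l)}(E),\qquad g_t(E)=\frac1{\pi N}\,\bar\partial\tilde f(E+\ii t/N).
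\]
The Helffer--Sj\"ostrand formula reads
\[
f(W)=\int_{-1}^1\int g_t(E)\,G(E+\ii t/N)\dd E\dd t .
\]
Applying $\bar\partial$ to the sum in $\tilde f$ leaves $\frac12(\ii\eta)^{s-1}f^{(s)}(E)/(s-1)!$, and $\chi'(t)=0$ for $|t|<1/2$. By \eqref{norm} it follows that $|g_t|\le C_s'|t|^{s-1}d_j$ on $I_j$, with $\sum_jd_j^2\le N$. The region $|t|<N^{-\epsilon}$ therefore contributes a matrix of norm $\cO(N^{2-\epsilon(s-1)})$. All factors have norm $\cO(N^2)$, so for $s=s(k,\epsilon)$ large, discarding this region changes the trace by $\cO(1)$. Call the resulting trace $X$.

For $|t|\ge N^{-\epsilon}$ the pair $(g_t/C_s',t/N)$ is admissible. Moreover, $\mathring R=N^{-1}\sum_o(R-R_{oo}I)$. Hence $X$ is an integral, against a deterministic measure of bounded mass, of traces $\Tr F_1A_1\cdots F_kA_k$ with elementary $F_j$. The $2p$-th absolute moment of such a trace is of the form in Proposition~\ref{prop:moment}, with $n=2pk$. Minkowski's inequality gives $\E|X|^{2p}\lesssim N^{C\epsilon}$ with $C=C(p,k)$. We conclude by Markov's inequality, choosing first $p$ large and then $\epsilon$ small.
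\end{proof}

The rest of this section proves Proposition~\ref{prop:moment}. Section~\ref{sec:sum} identifies the bound on $\E\,\cT$ that is needed. Section~\ref{sec:gauss} estimates the factors of $\cT$ when the relevant rows of $W$ are Gaussian, and Section~\ref{sec:exp} reduces the general case to this one. The three parts are combined in Section~\ref{sec:count}.

\subsection{Summation against traceless observables}\label{sec:sum}

Fix $O\subset[N]$ with $|O|\le n$; it will be the set of base indices. Given $\va,\vb\in[N]^n$, call $v\in[N]\setminus O$ \emph{lonely} if $v\in\{a_l,b_l\}$ for exactly one $l$. Such a $v$ is \emph{diagonal} if $a_l=b_l$, and \emph{off-diagonal} otherwise. Given also $\vc\in[N]^n$, call a lonely index $v$ \emph{free} if
\begin{itemize}
\item $v\notin\{c_1,\dots,c_n\}$, and
\item in the diagonal case $v=a_l=b_l$, the index $c_l$ lies outside $O$ and differs from all other entries of $\va,\vb,\vc$.
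\end{itemize}
Let $q(\va,\vb,\vc)\le2n$ be the number of free indices. For a function $T$ on $[N]^n\times[N]^n$ define
\begin{equation}\label{defD}
D_\vc T(\va,\vb)=\sum_{M\subset\{l\,:\,a_l=b_l\}}(-1)^{|M|}\,T(\va^M,\vb^M),
\end{equation}
where $(\va^M,\vb^M)$ is obtained by replacing $a_l$ and $b_l$ with $c_l$ for all $l\in M$.

\begin{lemma}\label{lem:sum}
Suppose that $|D_\vc T(\va,\vb)|\le\Lambda N^{-q(\va,\vb,\vc)/2}$ for all $\va,\vb,\vc$. Then for traceless $A_l$,
\begin{equation}\label{sumbound}
\Big|\sum_{\va,\vb}T(\va,\vb)\prod_{l=1}^n(A_l)_{a_lb_l}\Big|\lesssim\Lambda\prod_{l=1}^n\hs{A_l}.
\end{equation}
\end{lemma}

\begin{proof}
The sum does not change if we replace $T$ by $D_\vc T$, because a term with $l\in M$ carries the factor $\Tr A_l=0$. We do so and average over $\vc\in[N]^n$.

Fix $\va,\vb$ and let $q_0$ be the number of lonely indices. Call $l$ a \emph{collision} if $c_l$ lies in $O$, or occurs in $\va$ or $\vb$, or equals $c_j$ for some $j<l$. Each lonely index that is not free can be charged to a collision $l$ in one of three ways:
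\begin{itemize}
\item it equals $a_l=b_l$;
\item it equals $c_l$;
\item it equals $a_j=b_j$, where $j<l$ is not a collision and $c_j=c_l$.
\end{itemize}
For a given $l$ each way concerns at most one index, and the last two exclude each other. Thus $q\ge q_0-2\kappa$ if there are $\kappa$ collisions. The proportion of $\vc$ with $\kappa$ collisions is $\cO(N^{-\kappa})$, so the average of $N^{-q/2}$ is $\cO(N^{-q_0/2})$.

It remains to bound $\sum_{\va,\vb}N^{-q_0/2}\prod_l|(A_l)_{a_lb_l}|$. Fix the partition of the $2n$ positions according to equal values, and use one summation variable for each block. To each variable $x$ that occurs in only one $A_l$ attach the weight $\omega(x)=N^{-1/2}+\bm1(x\in O)$. The product of these weights is at least $N^{-q_0/2}$, and $\|\omega\|_{\ell^2}\lesssim1$. Now drop the condition that the variables be distinct. Every variable occurs in at least two of the non-negative functions $|(A_l)_{\cdot\,\cdot}|$ and $\omega$. We sum the variables one at a time, using $\sum_x\prod_{i\le r}\phi_i(x)\le\prod_{i\le r}\|\phi_i\|_{\ell^2}$ for $r\ge2$. This bounds the sum by the product of the $\ell^2$-norms of all the functions, which proves \eqref{sumbound}.
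\end{proof}

\subsection{Matrix entries in Gaussian rows}\label{sec:gauss}

Let $\Omega$ be the event on which $N\|\vu_i\|_\infty^2\le N^\epsilon$ for all $i$ and the supremum in Theorem~\ref{thm:input} is at most $N^\epsilon$. It has very high probability. Put
\[
\Gamma(W)=1+\sup_{|\Im z|\ge N^{-1-\epsilon}}\max_{x,y}|G_{xy}(z)|.
\]
On $\Omega$ every interval of length $1/N$ contains $\cO(N^\epsilon)$ eigenvalues, and $|G_{xy}(z)|\le N^{\epsilon-1}\sum_i|\lambda_i-z|^{-1}$. Therefore
\begin{equation}\label{Gamma}
\Gamma\le N^{4\epsilon}\quad\text{on }\Omega,\qquad\Gamma\le N^2\quad\text{always.}
\end{equation}

\begin{lemma}\label{lem:row}
On $\Omega$, for every admissible $(g,\eta)$, every measurable $\phi$ with $|\phi|\le1$ and every $y\in[N]$,
\[
\sum_{v=1}^N\Big|\int g(E)\phi(E)G_{vy}(E+\ii\eta)\dd E\Big|^2\lesssim N^{6\epsilon}.
\]
The same holds with $G_{yv}$ in place of $G_{vy}$.
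\end{lemma}

\begin{proof}
By the spectral theorem, either sum equals
\[
\sum_i|\vu_i(y)|^2\Big|\int\frac{g(E)\phi(E)}{\lambda_i-E-\ii\eta}\dd E\Big|^2\le N^{\epsilon-1}\|Kd\|_{\ell^2}^2,\qquad K_{ij}:=\int_{I_j\cap J}\frac{\dd E}{|\lambda_i-E-\ii\eta|}.
\]
We always have $K_{ij}\lesssim\log N$. Let $|i-j|\ge4N^\epsilon$, $E\in I_j$ and $\delta=|E-\lambda_i|$. On $\Omega$ the semicircle mass between $E$ and $\lambda_i$ is at least $|i-j|/2N$. Since $\rsc$ is $\frac12$-H\"older continuous and $\rsc(E)\lesssim(\widehat j/N)^{1/3}$, this mass is also $\cO(\delta(\widehat j/N)^{1/3}+\delta^{3/2})$. Hence
\[
\frac1\delta\lesssim N^{2/3}\Big(\frac{\widehat j^{1/3}}{|i-j|}+\frac1{|i-j|^{2/3}}\Big).
\]
With \eqref{cells} we obtain, for all $i,j$,
\[
K_{ij}\lesssim N^{2\epsilon}\Big(\frac1{1+|i-j|}+\frac{\widehat j^{-1/3}}{(1+|i-j|)^{2/3}}\Big).
\]
Both kernels in the bracket have norm $\cO(\log N)$ on $\ell^2$. For the first this is Young's inequality. For the second, multiplication by $\widehat j^{-1/3}$ maps $\ell^2$ to $\ell^{6/5}$ with norm $\cO((\log N)^{1/3})$ by H\"older's inequality, and the convolution maps $\ell^{6/5}$ to $\ell^2$ with norm $\cO((\log N)^{2/3})$ by Young's inequality. As $\|d\|_{\ell^2}^2\le N$, the claim follows.
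\end{proof}

We label the independent entries of $W$ by \emph{edges} $\alpha=\{a,b\}$, including loops $a=b$, and view $w_\alpha$ as a point of $\R$ or $\R^2$. A \emph{multi-index} $\vr=(r_\alpha)$ assigns an order of differentiation to each real coordinate of each $w_\alpha$. We write $\partial^\vr$ for the corresponding derivative, $|r_\alpha|$ for its order in $w_\alpha$, and $|\vr|=\sum_\alpha|r_\alpha|$. Set
\[
\deg_\vr(x)=\sum_{\alpha\ni x}|r_\alpha|\quad\text{(loops counted twice)},\qquad V(\vr)=\{x:\deg_\vr(x)>0\}.
\]
Then $\sum_x\deg_\vr(x)=2|\vr|$. By the resolvent identity, $\partial^\vr G_{xy}$ is a polynomial of degree $|\vr|+1$ in the entries of $G$. For bounded $|\vr|$ it has boundedly many terms and bounded coefficients, so an elementary $F$ satisfies
\begin{equation}\label{naive}
|\partial^\vr F_{xy}|\lesssim N^\epsilon\,\Gamma^{|\vr|+1}.
\end{equation}

For $S\subset[N]$, let $\E^S$ be the expectation for the matrix in which each $w_\alpha$ with $\alpha\cap S\ne\emptyset$ is replaced by an independent GOE or GUE entry. This matrix again satisfies Assumption~\ref{ass}, with constants independent of $S$. Its law is invariant under conjugation by a signed permutation matrix that acts only on a set $S'\subset S$. This remains true conditionally on the entries outside the rows and columns $S'$. We use two kinds of conjugation.
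\begin{itemize}
\item The \emph{sign flip} at $v$ multiplies $\partial^\vr F_{xy}$ by $(-1)^{\deg_\vr(v)+\delta_{xv}+\delta_{yv}}$.
\item The \emph{transposition} of two indices outside $V(\vr)$ commutes with $\partial^\vr$ and exchanges these two indices in the entries of $G$.
\end{itemize}

For $F$ as in \eqref{elem}, call the factor $\partial^\vr F_{xy}$ \emph{large} if
\begin{equation}\label{large}
x\ne y\ \text{ and }\ \min\{\deg_\vr(x),\deg_\vr(y)\}\ge1,\qquad\text{or}\qquad x=y\ \text{ and }\ \max\{\deg_\vr(x),\deg_\vr(o)\}\ge2 .
\end{equation}
For $F=N^{-1/2}I$ no factor is called large.

\begin{lemma}\label{lem:entry}
Let $F$ be elementary and $|\vr|\le9n$. Suppose that $S$ contains $x$, $y$ and the base index of $F$. Then
\[
\big(\E^S|\partial^\vr F_{xy}|^n\big)^{1/n}\lesssim N^{C\epsilon}\times\begin{cases}1&\text{if the factor is large,}\\N^{-1/2}&\text{otherwise.}\end{cases}
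\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Gamma} and \eqref{naive}, and the case $F=N^{-1/2}I$ is trivial. So let $F$ be as in \eqref{elem} and suppose that $Y=\partial^\vr F_{xy}$ is not large.

We claim that $Y$ is odd under a signed permutation of $S'=\{x,y,o\}$. If $x\ne y$, then one of $x,y$ has degree zero, and we flip its sign. If $x=y$, then $Y=\partial^\vr(R_{xx}-R_{oo})$, and we may assume $x\ne o$. If one of $x,o$ has degree one, we flip its sign. Otherwise both have degree zero, and we transpose them. This proves the claim.

Hence $Y$ has mean zero conditionally on the entries outside the rows and columns $S'$. The entries in these rows are independent Gaussians of variance $\cO(1/N)$. The dimension-free $L^n$ Poincar\'e inequality for Gaussian measures \cite[Theorem 2.2]{Pisier} gives
\begin{equation}\label{poincare}
\E^S|Y|^n\lesssim N^{-n/2}\,\E^S\Big(\sum_{a\in S'}\sum_{v=1}^N|\nabla_{w_{av}}Y|^2\Big)^{n/2}.
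\end{equation}
A derivative in $w_{av}$ turns an entry $G_{x'y'}$ into a combination of $G_{x'a}G_{vy'}$ and $G_{x'v}G_{ay'}$ with coefficients of modulus at most one. Thus $|\nabla_{w_{av}}Y|$ is bounded by a sum of $\cO(1)$ terms $|\int g\phi\,G_{vy'}\dd E|$ and $|\int g\phi\,G_{x'v}\dd E|$. Here $\phi$ is a product of $|\vr|+1$ resolvent entries, and $\phi,x',y'$ do not depend on $v$. By \eqref{Gamma} and Lemma~\ref{lem:row}, the double sum in \eqref{poincare} is $\cO(N^{C\epsilon})$ on $\Omega$. It is always $\cO(N^C)$, so the complement of $\Omega$ is negligible.
\end{proof}

\subsection{Expansion around Gaussian rows}\label{sec:exp}

\begin{lemma}\label{lem:exp}
Let $\Phi=D_\vc\cT(\va,\vb)$ and let $V\subset[N]$ with $|V|\le4n$. Then
\begin{equation}\label{expansion}
\E\,\Phi=\sum_{\vr}\beta_\vr\,\E^{V\cup V(\vr)}\partial^\vr\Phi+\cO(N^{-3n/2+C\epsilon}),\qquad|\beta_\vr|\lesssim N^{-|\vr|/2}.
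\end{equation}
The sum runs over a set of multi-indices with $|\vr|\le9n$ in which every $|r_\alpha|$ is either zero or at least three.
\end{lemma}

\begin{proof}
\emph{Step 1: exploration.} Write the law of $w_\alpha$ as $\mu_\alpha=\nu_\alpha+\Delta_\alpha$, where $\nu_\alpha$ is the law of the corresponding Gaussian entry. We decompose $\bigotimes_\alpha\mu_\alpha$ by a branching procedure, starting with an empty set $H$ of marked edges. At each step take the first edge $\alpha$, in a fixed order, that has not yet been examined and that meets $V$ or an edge of $H$. In one branch replace $\mu_\alpha$ by $\nu_\alpha$. In the other replace it by $\Delta_\alpha$ and add $\alpha$ to $H$. A branch stops when $|H|=3n$ or when no such edge is left.

Different final branches have different sets $H$. Each marked edge brings at most one new vertex, so there are $\cO(N^{3n})$ final branches. Each of them contributes $\int\phi\dd\Delta_H$. Here $\Delta_H=\bigotimes_{\alpha\in H}\Delta_\alpha$, and $\phi(w)$ is the expectation of $\Phi$ over the unmarked entries, with the marked entries set to $w$. Put $\nu_H=\bigotimes_{\alpha\in H}\nu_\alpha$. If $|H|<3n$, the examined edges are exactly those meeting $V$ or an edge of $H$. In that case
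\begin{equation}\label{complete}
\int\partial^\vr\phi\dd\nu_H=\E^{V\cup V(\vr)}\partial^\vr\Phi\qquad\text{whenever }\{\alpha:r_\alpha\ne0\}=H .
\end{equation}

\emph{Step 2: derivatives of $\phi$.} By \eqref{Gamma} and \eqref{naive}, the derivatives of $\phi$ of order at most $9n+1$ are $\cO(N^C)$ everywhere. We claim that they are $\cO(N^{C\epsilon})$ if $\max_\alpha|w_\alpha|\le N^{-1/3}$. Fill the marked entries with Gaussians to obtain a Wigner matrix $W'$, and let $W''$ have the values $w$ there instead. With very high probability $\Gamma(W')\le N^{4\epsilon}$ and the entries of $W'$ are at most $N^{-1/3}$. The resolvent identity then gives
\[
\Gamma(W'')\le\Gamma(W')+\cO(N^{-1/3})\,\Gamma(W')\Gamma(W'').
\]
So $\Gamma(W'')\le2N^{4\epsilon}$ with very high probability, and the claim follows from \eqref{naive}.

\emph{Step 3: Taylor expansion.} Define numbers $\beta_{\alpha,r}$ by the identity of formal power series
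\[
\sum_r\beta_{\alpha,r}\,t^r=\int e^{t\cdot w}\dd\mu_\alpha(w)\Big/\int e^{t\cdot w}\dd\nu_\alpha(w).
\]
Comparing coefficients shows that $\int P\dd\mu_\alpha=\sum_r\beta_{\alpha,r}\int\partial^rP\dd\nu_\alpha$ for every polynomial $P$. We have $\beta_{\alpha,0}=1$ and $|\beta_{\alpha,r}|\lesssim N^{-|r|/2}$. Also $\beta_{\alpha,r}=0$ for $|r|=1,2$, since the first two moments of $\mu_\alpha$ and $\nu_\alpha$ agree. Let $P$ be the Taylor polynomial of $\phi$ at zero of degree $9n$. With $\beta_\vr=\prod_{\alpha\in H}\beta_{\alpha,r_\alpha}$ we obtain
\begin{equation}\label{poly}
\int P\dd\Delta_H=\sum_\vr\beta_\vr\int\partial^\vr P\dd\nu_H,
\end{equation}
where $\vr$ is supported on $H$, $|\vr|\le9n$, and $|r_\alpha|\ge3$ for all $\alpha\in H$. By Step 2,
\[
|\partial^\vr(\phi-P)(w)|\lesssim|w|^{9n+1-|\vr|}\Big(N^{C\epsilon}+N^C\,\bm1\big(\max_\alpha|w_\alpha|>N^{-1/3}\big)\Big),\qquad|\vr|\le9n.
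\]
The moment assumption thus allows us to replace $P$ by $\phi$ on both sides of \eqref{poly}, with an error $\cO(N^{-9n/2+C\epsilon})$. If $|H|=3n$, then $|\vr|=9n$ and the right hand side is itself of this order. Summing over the $\cO(N^{3n})$ branches and using \eqref{complete} gives \eqref{expansion}.
\end{proof}

\subsection{Power counting}\label{sec:count}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Let $O$ be the set of base indices of $F_1,\dots,F_n$. Fix $\va,\vb,\vc$ and put $\Phi=D_\vc\cT(\va,\vb)$ and $q=q(\va,\vb,\vc)$. By Lemma~\ref{lem:sum} it suffices to show that
\begin{equation}\label{goal}
|\E\,\Phi|\lesssim N^{-(n+q)/2+C\epsilon}.
\end{equation}
Apply Lemma~\ref{lem:exp} with $V$ consisting of $O$ and all entries of $\va,\vb,\vc$. The error term is acceptable since $q\le2n$. Fix a multi-index $\vr$ in \eqref{expansion}, and let $S=V\cup V(\vr)$ and $h=|S\setminus V|$. There are $\cO(N^h)$ multi-indices with a given $h$, so it is enough to prove
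\begin{equation}\label{goal2}
N^{-|\vr|/2}\,|\E^S\partial^\vr\Phi|\lesssim N^{-h-(n+q)/2+C\epsilon}.
\end{equation}

Let $v=a_l=b_l$ be a free diagonal index. The transposition of $v$ and $c_l$ fixes $O$ and exchanges the terms $M$ and $M\triangle\{l\}$ of \eqref{defD}. It therefore changes the sign of $\Phi$. If neither index lies in $V(\vr)$, then $\E^S\partial^\vr\Phi=0$. So we may assume that
\begin{equation}\label{touch}
\{v,c_l\}\cap V(\vr)\ne\emptyset\qquad\text{for every free diagonal index }v=a_l=b_l .
\end{equation}

From here on we estimate each term $\E^S\partial^\vr\cT(\va^M,\vb^M)$ separately. Let $e(x)$ be the number of occurrences of $x$ in $(\va^M,\vb^M)$. By the sign flips, the term vanishes unless
\begin{equation}\label{parity}
e(x)+\deg_\vr(x)\quad\text{is even for every }x\in S .
\end{equation}
The Leibniz rule expands $\partial^\vr\cT(\va^M,\vb^M)$ into $\cO(1)$ products of $n$ factors $\partial^{\vr_l}(F_l)_{x_ly_l}$ with $\sum_l\vr_l=\vr$. Consider such a product with $\ell$ large factors. By H\"older's inequality and Lemma~\ref{lem:entry}, its expectation is $\cO(N^{-(n-\ell)/2+C\epsilon})$. Hence \eqref{goal2} follows once we show
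\begin{equation}\label{count}
|\vr|-\ell\ge2h+q .
\end{equation}

Let each large factor place two tokens. In the first case of \eqref{large} it places one on $x_l$ and one on $y_l$. In the second case it places both on an index among $x_l,o_l$ whose $\vr_l$-degree is at least two, where $o_l$ is the base index of $F_l$. The total number $t(x)$ of tokens on $x$ satisfies
\[
t(x)\le\deg_\vr(x)\quad\text{for all }x,\qquad t(x)\le e(x)\quad\text{for }x\notin O .
\]
The \emph{surplus} $\deg_\vr(x)-t(x)$ is thus non-negative, and its sum over $x$ equals $2|\vr|-2\ell$. Recall that a non-zero $\deg_\vr(x)$ is at least three. Together with \eqref{parity} this gives three lower bounds.
\begin{itemize}
\item If $x\in S\setminus V$, then $e(x)=t(x)=0$ and the degree is even and non-zero. The surplus is at least $4$.
\item If $x$ is a free off-diagonal index, then $e(x)=1$, so the degree is odd. The surplus is at least $3-1=2$.
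\item If $v=a_l=b_l$ is a free diagonal index, choose $x\in\{v,c_l\}\cap V(\vr)$ by \eqref{touch}. Then $e(x)\in\{0,2\}$, so the degree is even and non-zero. The surplus is at least $4-2=2$.
\end{itemize}
By the definition of free indices, the $h+q$ indices $x$ listed here are distinct and lie outside $O$. Hence $2|\vr|-2\ell\ge4h+2q$, which is \eqref{count}.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:res} and~\ref{cor:free}}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
Say that a random matrix has \emph{cost} $\theta$ if it is the sum of a scalar $\cO_\prec(\theta)$ and the traceless part of $f(W)$, where $f$ has size $\sqrt N\theta$. The identity has cost $1$. If $F_j$ has cost $\theta_j$, then Theorem~\ref{thm:main} and multilinearity give
\begin{equation}\label{cost}
|\Tr F_1A_1\cdots F_kA_k|\prec\prod_j\theta_j\hs{A_j}.
\end{equation}
We show that \eqref{cost} also holds for factors $F_j=G(z_j)-m(z_j)$ with $\theta_j=\psi(z_j)$. Both claims then follow by multilinearity, since $\psi(\bar z)=\psi(z)$.

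Let $f(x)=(x-z)^{-1}$. If $|z|\ge10$, then $f+1/z$ and all its derivatives are $\cO(|z|^{-2})$ on $[-3,3]$. By \eqref{linstat}, $G-m$ has cost $\psi(z)$. If $\eta\ge1/N$, then $N^{-l}|f^{(l)}|\le l!\,|f|$. Each cell has semicircle mass $1/N$, and $|f|^2$ has total variation at most $2/\eta^2$. Therefore
\[
\|f\|_s^2\lesssim\int|f|^2\rsc+\frac2{N\eta^2}=\frac\rho\eta+\frac2{N\eta^2}.
\]
With \eqref{linstat}, this shows that $G-m$ has cost $\psi(z)$ for $|z|<10$ and $\eta\ge1/N$. The same computation applies to $|f|$. As $\br{|G|}\prec1$ for $\eta=1/N$, both $G$ and $|G|$ have cost $1$ there.

Finally, let $|z|<10$ and $\eta<1/N$. Put $G'=G(\Re z\pm\ii/N)$, with the sign of $\Im z$. Then $|G|\le|G'|/(N\eta)$, and the resolvent identity gives
\[
G-m=(G'-m)+|G'|^{1/2}K|G'|^{1/2},\qquad\hs K\le\frac{\hs{G'}}{N^2\eta}=\frac{|\br{\Im G'}|^{1/2}}{N\eta}\prec\psi(z).
\]
The first summand has cost $1\le\psi(z)$. Insert this decomposition for all such $z_j$. A term with $r\ge1$ matrices $K$ has the form $\Tr K_1Y_1\cdots K_rY_r$ and is bounded by $\prod_i\hs{K_i}\hs{Y_i}$. Each $Y_i$ is an alternating product that begins and ends with a factor of the type $|G'|^{1/2}$. So $\hs{Y_i}^2=\Tr Y_iY_i^*$ is a trace covered by \eqref{cost}, with two factors of the type $|G'|$. This gives the required bound.
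\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
We show by induction on $k$ that the error is $\cO_\prec(N^{-1}\prod_j\br{|B_j|^{p_j}}^{1/p_j})$ whenever $\sum_j1/p_j\le1/2$. The functional $\tau$ vanishes on the centred word $\mathring F_1\mathring B_1\cdots\mathring F_k\mathring B_k$, so Theorem~\ref{thm:main} gives the bound for this word. Expand it as the original word plus a combination of words in which some letters are deleted. A deleted letter contributes a coefficient of modulus $|\br{F_j}|\prec1$ or $|\br{B_j}|\le\br{|B_j|^{p_j}}^{1/p_j}$.

In each shortened word, merge cyclically adjacent letters of the same kind. If the result lies in one algebra, then $\tau$ and $\br{\cdot}$ agree on it. Otherwise it is an alternating word with smaller $k$. Products of the $f_j$ satisfy the same derivative bounds with new constants, and products of the $B_j$ are estimated by H\"older's inequality. So the induction hypothesis applies.
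\end{proof}

\section{Exchangeability and proofs of Theorems~\ref{thm:rough} and~\ref{thm:clt}}

The law of a real i.i.d.\ Wigner matrix is invariant under conjugation by permutation matrices. Under this symmetry, Lemma~\ref{lem:sum} turns bounds for rank one observables into bounds for all traceless ones.

\begin{lemma}\label{lem:exch}
Fix $n$. Let $T\colon[N]^n\times[N]^n\to\CC$ be invariant when one permutation of $[N]$ is applied to all arguments. Suppose that $|\sum_{\va,\vb}T(\va,\vb)\prod_l\vx_l(a_l)\vy_l(b_l)|\le\Lambda$ for all real unit vectors $\vx_l,\vy_l$. Then \eqref{sumbound} holds for all traceless $A_l$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:sum} with $O=\emptyset$. If $a_l=b_l$ is a free diagonal index, the terms $M$ and $M\triangle\{l\}$ cancel, and $D_\vc T(\va,\vb)=0$. Otherwise each of the $q$ free indices occurs exactly once in every $(\va^M,\vb^M)$. Choose $q$ disjoint sets of size $\lfloor N/4n\rfloor$ that avoid the entries of this tuple. Test $T$ with their normalised indicator vectors in the $q$ positions of the free indices, and with the appropriate coordinate vectors elsewhere. By invariance the result is $\lfloor N/4n\rfloor^{q/2}\,T(\va^M,\vb^M)$. Hence $|D_\vc T(\va,\vb)|\lesssim\Lambda N^{-q/2}$.
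\end{proof}

\subsection{Eigenvector overlaps}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $\bm v=\pm\sqrt N\vu_i$, with an independent uniform sign. By \cite[Theorem 1.2]{BL2} there is $c'=c'(n)>0$ such that
\[
\big|\E\,\varphi(\br{\vx_1,\bm v},\dots,\br{\vx_{2n},\bm v})-\E\,\varphi(\br{\vx_1,\bm g},\dots,\br{\vx_{2n},\bm g})\big|\lesssim N^{-c'}.
\]
This holds uniformly in $i\in[N]$, in real unit vectors $\vx_l$, and in smooth $\varphi$ whose derivatives of order $0,\dots,5$ are bounded by a fixed constant. Take $\varphi(y)=\prod_lN^{-\xi}y_l\,\chi(N^{-\xi}y_l)$, with $\chi$ as in Section~\ref{sec:proof} and $\xi=c'/4n$. The cutoff can be removed since $|\br{\vx_l,\bm v}|\prec1$ \cite[Theorem 2.16]{BEKYY}. We obtain
\begin{equation}\label{proj}
\Big|\E\prod_{l\le2n}\br{\vx_l,\bm v}-\E\prod_{l\le2n}\br{\vx_l,\bm g}\Big|\lesssim N^{-c'/2}.
\end{equation}
Lemma~\ref{lem:exch}, applied to $T(\va,\vb)=\E\prod_lv_{a_l}v_{b_l}-\E\prod_lg_{a_l}g_{b_l}$, gives \eqref{moments}. (In a multiple eigenspace we choose the basis uniformly at random, so that $\bm v$ is exchangeable.)

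Normalise $\hs{\mathring A}=1$. The $r$-th cumulant of $\br{\bm g,\mathring A\bm g}$ is $2^{r-1}(r-1)!\Tr\mathring A^r$. In particular all moments in \eqref{moments} are bounded, so convergence to a Gaussian is equivalent to $\Tr\mathring A^r\to0$ for all $r\ge3$. Since $\|\mathring A\|^4\le\Tr\mathring A^4$ and $|\Tr\mathring A^r|\le\|\mathring A\|^{r-2}$, this happens if and only if $\|\mathring A\|\to0$.
\end{proof}

\subsection{Matrices with a Gaussian component}

\begin{proof}[Proof of Theorem~\ref{thm:rough}(i)]
Divide each non-zero $\mathring F_j$ by $\nhs{\mathring F_j}$. The result has the form $F=\sum_id_i\vu_i\vu_i^*$, where $d$ depends only on the spectrum and $\|d\|_{\ell^2}^2\le N$. We will show that
\begin{equation}\label{isorough}
|\br{\vx,\mathring F\vy}|\prec N^{-1/2}
\end{equation}
for real unit vectors $\vx,\vy$. Given this, apply Lemma~\ref{lem:exch} to the expectation of \eqref{defT}, formed with these matrices and their adjoints, with $\Lambda=N^{\xi-n/2}$. It bounds all moments of the trace and yields \eqref{haar}.

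To prove \eqref{isorough} we may take $d$ real. We use the one-particle eigenvector moment flow of \cite{BY}, run backwards in time. Realise $W$ as $W_{t_1}$, where $t_1=\delta/2$, $W_t=W_0+N^{-1/2}\widetilde B_t$ is the Dyson Brownian motion, and $W_0$ is a multiple of a Wigner matrix that contains the other half of the Gaussian component. By \cite[Theorem 2.3]{BY} the eigenvalues never collide, and conditionally on $W_0$ and the eigenvalue paths,
\[
\mathrm d\vu_i=\frac1{\sqrt N}\sum_{j\ne i}\frac{\vu_j\dd B_{ij}}{\lambda_i-\lambda_j}-\frac12\sum_{j\ne i}c_{ij}\vu_i\dd t,\qquad c_{ij}=\frac1{N(\lambda_i-\lambda_j)^2}.
\]
Here $B_{ij}=B_{ji}$, $i<j$, are independent standard Brownian motions. Put $p_i=\br{\vx,\vu_i}\br{\vu_i,\vy}-\br{\vx,\vy}/N$. By \cite[Lemma 2.2]{BL2}, simultaneously for all $t\le t_1$, all $i$ and all intervals $I\subset[N]$,
\begin{equation}\label{flowinput}
|\br{\vx,\vu_i}|+|\br{\vy,\vu_i}|\prec N^{-1/2},\qquad\Big|\sum_{i\in I}p_i\Big|\prec\frac{\sqrt{|I|}}N,\qquad\lambda_{i+1}-\lambda_i\prec N^{-2/3}\,\widehat i^{-1/3}.
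\end{equation}

Let $d(t)$ solve $\partial_td_i=\sum_{j\neq i}c_{ij}(d_i-d_j)$ with $d(t_1)=d$; it depends only on the eigenvalue paths. With $\cD_t=\sum_{i<j}c_{ij}(d_i-d_j)^2$ we have $\partial_t\|d\|_{\ell^2}^2=2\cD_t$, and so $\int_0^{t_1}\cD_t\dd t\le N/2$. The process $M_t=\sum_id_i(t)p_i(t)$ ends at $M_{t_1}=\br{\vx,\mathring F\vy}$. By It\^o's formula its drift vanishes, and
\[
\mathrm dM_t=\sum_{i<j}\frac{d_i-d_j}{\sqrt N(\lambda_i-\lambda_j)}\big(\br{\vx,\vu_i}\br{\vu_j,\vy}+\br{\vx,\vu_j}\br{\vu_i,\vy}\big)\dd B_{ij}.
\]
Its quadratic variation is $\cO_\prec(N^{-2}\int\cD_t\dd t)=\cO_\prec(1/N)$. The exponential martingale inequality gives $\sup_t|M_t-M_{t_1}|\prec N^{-1/2}$. There is a time $t$ with $\cD_t\le N/\delta$, so it remains to show that $|M_t|\prec\cD_t^{1/2}/N$ simultaneously for all $t$.

Bisect $[N]$ repeatedly, down to singletons. For an interval $I\ne[N]$ in this tree, let $I^+$ be its parent, and let $\bar d_I$ denote the average of $d$ over $I$. Since $\sum_ip_i=0$,
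\[
M_t=\sum_{I\ne[N]}(\bar d_I-\bar d_{I^+})\sum_{i\in I}p_i .
\]
By the Schwarz inequality,
\[
|I|(\bar d_I-\bar d_{I^+})^2\le\frac1{|I^+|}\sum_{\substack{i,j\in I^+\\i<j}}(d_i-d_j)^2\le\Big(\sum_{\substack{i,j\in I^+\\i<j}}c_{ij}(d_i-d_j)^2\Big)\Big(N\sum_{i,i+1\in I^+}(\lambda_{i+1}-\lambda_i)^2\Big).
\]
By \eqref{flowinput} we have $N\sum_i(\lambda_{i+1}-\lambda_i)^2\prec1$. One more Schwarz inequality shows that each of the $\cO(\log N)$ levels of the tree contributes $\cO_\prec(\cD_t^{1/2}/N)$ to $M_t$. This proves \eqref{isorough}.
\end{proof}

\subsection{A counterexample without regularity}

\begin{proof}[Proof of Theorem~\ref{thm:rough}(ii)]
We choose the entries so that a single eigenvalue determines the moduli of the components of its eigenvector. There is a compact perfect set of reals that is algebraically independent over $\Q$ \cite{Myc}. Translate three small disjoint compact perfect pieces of it by rationals, so that they lie close to $-2$, $0$ and $2$. Their union $K$ is algebraically independent and carries a non-atomic law with mean $0$ and variance $2$. Use this law for the diagonal of $X=\sqrt NW$, and uniform signs off the diagonal. Almost surely $X$ lies in the $\sigma$-compact set $\mathcal X$ of such matrices with distinct diagonal entries $x_1,\dots,x_N\in K$.

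For $X\in\mathcal X$, the polynomial $P=\det(X-\mu)$ is irreducible in $\Q[x_1,\dots,x_N,\mu]$. Indeed, it is a polynomial in $y_a=x_a-\mu$ of degree one in each variable, so a factorisation would split these variables into two groups. For $a,b$ in different groups, the coefficient of $\prod_{j\ne a,b}y_j$ would be the product of the coefficients of $\prod_{j\ne a}y_j$ and $\prod_{j\ne b}y_j$. But the former is $-1$, while the latter two vanish.

By Gauss's lemma, $\pm P$ is the minimal polynomial over $\Q(K)$ of each eigenvalue of $X$, and the eigenvalues are simple. So one eigenvalue $\mu$ determines $P$ as a polynomial in the indeterminates $K$. It therefore determines the set $\{x_1,\dots,x_N\}$ and, for each element $x_a$ of this set, the number $\vu(a)^2=-\partial_{x_a}P/\partial_\mu P$, where $\vu$ is the eigenvector of $\mu$. Let $a_r$ be the position of the $r$-th smallest diagonal entry. It follows that
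\[
f_r(\lambda_i):=N\vu_i(a_r)^2
\]
is a well-defined deterministic function on the union of the spectra of $N^{-1/2}X$ over $X\in\mathcal X$. Its graph is $\sigma$-compact, so its extension by zero is Borel.

Put $Z=N\sum_i\vu_i(1)^4-1\in[0,N]$. By \eqref{proj} we have $\E Z\to2$. Hence $\E[Z\,\bm1(a_r=1)]\ge1/N$ for some $r$. Since $\Prob(a_r=1)=1/N$, the event $\{a_r=1,\ Z\ge1/2\}$ has probability at least $1/(2N^2)$. Let $F=f_r(W)$ and $A=\bm e_1\bm e_1^*-N^{-1}I$. On this event $N\br{\mathring FA}=\mathring F_{11}=Z=\br{\mathring F^2}$. As $0<\br{A^2}\le1/N$, the claim follows.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:lower}}

Given the eigenvalues, $\mathring F_j=UD_jU^*$ with $D_j$ diagonal and traceless, and $U$ Haar distributed on the unitary or orthogonal group. Let $\varrho(U)$ be the action by conjugation on $(\CC^{N\times N})^{\otimes k}$, equipped with the Hilbert--Schmidt scalar product. Then
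\[
X:=\Tr\mathring F_1A_1\cdots\mathring F_kA_k=\big(\bm A,\Pi\varrho(U)\bm D\big),\qquad\bm A=\bigotimes_jA_j^*,\quad\bm D=\bigotimes_jD_j,
\]
where $\Pi$ permutes the $k$ row indices cyclically.

Let $\mathcal H$ be the space of symmetric tensors with vanishing contractions. For the GUE, symmetry refers to the row indices and to the column indices separately. For the GOE it refers to all $2k$ indices. This space of spherical harmonics is a non-trivial irreducible representation. It occurs exactly once in $\varrho$, because its highest weight has multiplicity one there. The orthogonal projection $P$ onto $\mathcal H$ satisfies $P\Pi=\Pi P=P$. By Schur orthogonality,
\[
\Var X\ge\frac{\|P\bm A\|^2\|P\bm D\|^2}{\dim\mathcal H}\ge N^{-2k}\|P\bm A\|^2\|P\bm D\|^2 .
\]
It remains to show that $\|P\bm D\|\gtrsim\prod_j\hs{D_j}$ for all traceless $D_j$, assumed symmetric in the GOE case. This bound then applies to $\bm A$ as well.

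Take variables $\zeta,\zeta'\in\CC^N$, with $\zeta'=\zeta$ for the GOE. Equip polynomials with the Fock norm, in which the monomials are orthogonal and the monomial with exponent $\alpha$ has squared norm $\alpha!$. Multiplication by $r=\sum_a\zeta_a\zeta_a'$ is adjoint to $\Delta=\sum_a\partial_{\zeta_a}\partial_{\zeta'_a}$. For homogeneous polynomials of bounded degree,
\begin{equation}\label{bombieri}
\|Q_1\|\|Q_2\|\le\|Q_1Q_2\|\lesssim\|Q_1\|\|Q_2\|.
\end{equation}
The lower bound is Bombieri's inequality \cite{BBEM}, and the upper bound holds because symmetrisation of tensors is a contraction.

The symmetrisation of $\bm D$ corresponds to $Q=\prod_j\zeta^tD_j\zeta'$, and $\|Q\|\sim\prod_j\hs{D_j}$ by \eqref{bombieri}. Write $Q=Q_0+rQ_1$ with $\Delta Q_0=0$. This decomposition is orthogonal, and $\|P\bm D\|\sim\|Q_0\|$. Since the $D_j$ are traceless, $\Delta Q$ is a sum of $\cO(1)$ terms $(\zeta^tD_iD_j\zeta')\prod_{l\ne i,j}\zeta^tD_l\zeta'$. Hence $\|\Delta Q\|\lesssim\|Q\|$. Using \eqref{bombieri} and $\|r\|\ge\sqrt N$, we find
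\[
\|rQ_1\|^2=(\Delta Q,Q_1)\le\|\Delta Q\|\,\|Q_1\|\lesssim N^{-1/2}\|Q\|\,\|rQ_1\| .
\]
Thus $\|Q_0\|\ge(1-\cO(N^{-1/2}))\|Q\|$, as required. Finally, adding multiples of the identity to the $D_j$ changes $Q$ by a multiple of $r$ and leaves $Q_0$ unchanged. This proves the statement with $F_j$ in place of $\mathring F_j$.\qed

\end{document}
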